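\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Progressions of powers over number fields]{Arithmetic Progressions of Powers\\ over Number Fields are Short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-constant arithmetic progression of squares in an arbitrary number field of degree $d$ has at most $d^{1/2+o(1)}$ terms, and that a progression of cubes, or of any fixed odd powers, in a totally real field of degree $d$ has $O((\log d)^{3/2})$ terms. This gives an effective form, for every exponent, of a theorem of Xarles.
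\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and let $k\ge 2$ be an integer. By a \textbf{progression of $k$-th powers} of length $n$ over $K$ we mean a non-constant arithmetic progression $a_0,\dots,a_{n-1}$ whose terms are $k$-th powers of elements of $K$. Over the rationals such a progression has length at most $3$. For squares this was stated by Fermat and proved by Euler, and for higher powers it follows from the work of Darmon and Merel \cite{DM}. A progression of squares has length at most $5$ over a quadratic field, by Xarles \cite{Xarles}, and at most $4$ over a cubic field, by Bremner and Siksek \cite{BS}. Gonz\'alez-Jim\'enez \cite{GJ} has recently treated quadratic extensions of certain other base fields. For arbitrary degree the following is known \cite{Xarles}.

\begin{thm}[Xarles]\label{thm:X}
The length of a progression of $k$-th powers over a number field of degree $d$ is bounded in terms of $k$ and $d$.
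\end{thm}

The proof shows that the curves parametrizing long progressions have large gonality. By theorems of Faltings \cite{Faltings} and Frey \cite{Frey} they then have finitely many points of degree $d$. This argument is ineffective, and it leaves open the problem of how the bound grows with $d$. We know of no effective bound in the literature that is valid for all $d$. For $d\ge 3$ write
\[
\cL(d)=\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}},
\]
and let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity. Our results are the following.

\begin{thm}\label{thm:all}
Let $k\ge 2$ and $d\ge 3$, and let $K$ be any number field of degree at most $d$. A progression of $k$-th powers over $K$ has length at most
\[
c(k)\cdot d^{\,1/(2\Omega(k))}\cdot\cL(d),
\]
where $c(k)$ is effectively computable.
\end{thm}

\begin{thm}\label{thm:real}
Let $p$ be an odd prime and $d\ge 3$, and let $K$ be a number field of degree at most $d$. Suppose that one of the following holds:
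\begin{itemize}
\item $K$ is totally real;
\item $K/\Q$ is Galois and $\zeta_p\notin K$;
\item $p\nmid [K:\Q]$.
\end{itemize}
Then a progression of $p$-th powers over $K$ has length at most $c(p)\cdot\cL(d)$, where $c(p)$ is effectively computable.
\end{thm}

For every large $d$, some field of degree $d$ has a progression of $k$-th powers of length $\gg_k\log d$. Indeed, the curve $z_i^k=1+iu$ $(1\le i\le m)$ has a smooth rational point and genus less than $mk^m$. By Riemann--Roch and Hilbert irreducibility it has infinitely many points of each degree $d\ge 2mk^m$. Thus the exponent $3/2$ in Theorem~\ref{thm:real} cannot be replaced by a number less than $1$. We expect a power of $\log d$ to suffice for every field, and Theorem~\ref{thm:all} falls short of this.

The proof is in the tradition of Dem'janenko \cite{Dem} and Manin \cite{Manin}: a long progression yields more points on a Jacobian than its Mordell--Weil rank allows. Comparing the many sub-patterns of one progression with a descent bound goes back to Bombieri, Granville and Pintz \cite{BGP}. Our main step is a form of Mumford's inequality \cite{Mumford} whose error term is, up to logarithms, the reciprocal of the genus. This is small enough to survive summation over Galois conjugates.

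\bigskip

No machine computation is used. All implied constants are effective, and depend only on the exponent ($k$ or $p$) unless we say otherwise.

\section{Progressions and radical extensions}

At most one term of a progression is zero. At the cost of roughly halving the length, we may and shall suppose that no term is zero. Let
\[
\xi=\frac{a_0}{a_1-a_0},\qquad K_0=\Q(\xi)\subseteq K,
\]
so that $a_j/a_0=(\xi+j)/\xi$. Let $\Gamma\subset K_0^\times$ be the group generated by these ratios. For a prime $p$, write $\kappa_p$ for the order of the image of $\Gamma$ in $K_0^\times/K_0^{\times p}$. We shall prove the following.

\begin{thm}\label{thm:main}
Let $p$ be a prime and $d\ge 3$. A progression of non-zero $p$-th powers over a number field of degree at most $d$ has length $\ll \kappa_p^{1/2}\,\cL(d)$.
\end{thm}

Theorems~\ref{thm:all} and~\ref{thm:real} follow from Theorem~\ref{thm:main} and, respectively, the next two lemmas.

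\begin{lem}\label{lem:kappa}
For a progression of non-zero $k$-th powers over a field $K$ of degree at most $d$, there is a prime $p\mid k$ with $\kappa_p\ll d^{1/\Omega(k)}$.
\end{lem}

\begin{proof}
Let $L=K_0(\mu_k)$, and let $p^e$ exactly divide $k$, with $e\ge1$. The kernel of $K_0^\times/K_0^{\times p}\to L^\times/L^{\times p}$ is $H^1(\Gal(L/K_0),\mu_p)$, which has order $O(1)$. So $\Gamma$ contains $r$ elements that are independent in $L^\times/L^{\times p}$, where $p^r\gg\kappa_p$.

These elements generate a subgroup of order $p^{er}$ in $L^\times/L^{\times p^e}$. Otherwise some $\gamma\notin L^{\times p}$ would satisfy $\gamma^{p^{e-1}}\in L^{\times p^e}$, giving $\gamma\in\mu_{p^{e-1}}L^{\times p}=L^{\times p}$. By Kummer theory,
\[
\prod_{p^e\parallel k}\kappa_p^{\,e}\ll[L(\Gamma^{1/k}):L]\le[KL:L]\le d. \qedhere
\]
\end{proof}

\begin{lem}
Under the hypotheses of Theorem~\ref{thm:real} we have $\kappa_p=1$.
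\end{lem}

\begin{proof}
Suppose $\gamma\in\Gamma$ is not a $p$-th power in $K_0$. Then $T^p-\gamma$ is irreducible over $K_0$ and has a root in $K$. Hence $p\mid[K:\Q]$. As $p$ is odd, this root has a non-real conjugate. If $K/\Q$ is Galois then $K$ contains all the roots, and so contains $\zeta_p$. Thus all three hypotheses fail.
\end{proof}

\section{The curve $C$ and its Mordell--Weil rank}

From now on fix a prime $p$, and let $F=\Q(\zeta_p)$. Let $m\ge 2$ be an integer and put $q=p^m$. Let $C/\Q$ be the smooth projective curve with function field
\[
\Q(x,z_1,\dots,z_m),\qquad z_i^p=\frac{x+i}{x},
\]
and let $J$ be its Jacobian. The curve is geometrically irreducible. Over $F$, the map $x:C\to\PP^1$ is Galois with group $G\cong\mu_p^m$ of order $q$, and is branched over $0,-1,\dots,-m$. For $1\le i\le m$ let $\sigma_i\in G$ multiply $z_i$ by $\zeta_p$ and fix the other $z_j$, and let $\sigma_0=(\sigma_1\cdots\sigma_m)^{-1}$. Then $\sigma_i$ generates the inertia group above $-i$, and any $m$ of $\sigma_0,\dots,\sigma_m$ form a basis of $G$.

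\begin{lem}\label{lem:rank}
The rank of $J(F)$ is $\ll qm^2/\log m$.
\end{lem}

\begin{proof}
As $C/G=\PP^1$, the $\Q[G]$-module $J(F)\otimes\Q$ has no invariants. It is therefore the direct sum of its $H$-invariants, as $H$ runs through the $(q-1)/(p-1)$ subgroups of index $p$. It suffices to show that the Jacobian $A$ of each $C/H$ has rank $\ll m^2/\log m$ over $F$.

The curve $C/H$ has an equation
\[
y^p=\prod_{i=0}^m(x+i)^{e_i},\qquad 0\le e_i<p,\qquad p\mid\textstyle\sum e_i.
\]
Thus $A$ has good reduction outside the set $\Sigma$ of primes of $F$ dividing $p\cdot m!$, and $\#\Sigma\ll m/\log m$. The ring $\Z[\zeta_p]$ acts on $A$. The kernel of $1-\zeta_p$ is generated by the differences of the ramification points (see \cite{PS}), and these points are $F$-rational. So this kernel is a trivial Galois module $(\Z/p\Z)^b$ with $b\le m$.

Descent embeds $A(F)/(1-\zeta_p)A(F)$ in the group of homomorphisms $\Gal(\overline{F}/F)\to(\Z/p\Z)^b$ that are unramified at the finite primes outside $\Sigma$. By Kummer theory this group has $\F_p$-dimension at most $b(\#\Sigma+O(1))$. The rank of $A(F)$ is at most $p-1$ times this dimension.
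\end{proof}

\section{An overview of the proof of Theorem~\ref{thm:main}}

The letter $v$ denotes a place of $\Q$, and $\C_v$ is the completed algebraic closure of $\Q_v$ with its usual absolute value. If $\phi_v$ is a function of $\C_v$-points and $P$ is defined over a number field $L$, we use the abbreviation
\[
\sum_v\phi_v(P)=\frac{1}{[L:\Q]}\sum_v\ \sum_{\tau:L\hookrightarrow\C_v}\phi_v(\tau P).
\]
For $x\in\overline{\Q}$ let
\[
h(x)=\sum_v h_v(x),\qquad
h_v(x)=\begin{cases}\log^+|x|_v & v\ne\infty,\\ \log^+(|x|_\infty/m) & v=\infty.\end{cases}
\]
This differs from the Weil height by at most $\log m$.

We call a point $P$ of $C$ \textbf{admissible} if $x(P)\notin\{\infty,0,-1,\dots,-m\}$. For admissible $P\in C(\overline{\Q})$ we put $h(P)=h(x(P))$ and
\[
P^\circ=P-\frac1q\sum_{\sigma\in G}\sigma P.
\]
This is a $\Q$-divisor of degree $0$. Write $\langle\ ,\ \rangle$ for the N\'eron--Tate pairing on $J(\overline{\Q})\otimes\R$, normalized as in \eqref{eqn:neron} below. It is positive definite and $G$-invariant. Sections~\ref{sec:green}--\ref{sec:inertia} establish the following two inequalities.

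\begin{thm}\label{thm:obtuse}
Let $P,Q\in C(\overline{\Q})$ be distinct admissible points. Then
\[
\langle P^\circ,Q^\circ\rangle\le\frac{h(P)+h(Q)+O(m^5)}{q}.
\]
\end{thm}

\begin{thm}\label{thm:inertia}
Let $m$ be sufficiently large in terms of $p$. Let $P\in C(\overline{\Q})$ be admissible with $h(P)\ge\frac15\log m$, and let $I\subset\{0,\dots,m\}$ have at most $m/100$ elements. Then there is an index $i\notin I$ such that
\[
\langle(\sigma_iP)^\circ,P^\circ\rangle\le-\frac{h(P)}{3p}.
\]
\end{thm}

Granting these, we now deduce Theorem~\ref{thm:main}. We need two elementary lemmas. The first is a bound for spherical codes. We recall its cubic trace argument from work of Balla on codes just beyond the Plotkin bound.

\begin{lem}\label{lem:code}
Suppose that $N$ unit vectors in $\R^R$ have pairwise inner products at most $\alpha$, where $\alpha\ge0$ and $\alpha^3N^2\le1$. Then $N\le 24R$.
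\end{lem}

\begin{proof}
We may suppose $N>2R$, so that $N\ge3$ and $\alpha\le1/2$. Let $B$ be the Gram matrix, let $U$ be the matrix with all entries $1$, and put $Z=B-(1-\alpha)\mathrm{Id}-\alpha U$. The entries of $Z$ are non-positive and its diagonal is zero. Hence $\tr Z=0$ and $\tr Z^3\le0$.

Since $B$ is positive semi-definite and $U$ has rank $1$, at most one eigenvalue of $Z$ is less than $-1$, and all are at least $-1-\alpha N\ge-2N^{1/3}$. So the cubes of the positive eigenvalues have sum at most $9N$.

Since $B$ has rank at most $R$, at least $N-R$ eigenvalues of $Z$ are at most $-1/2$. So there are at most $R$ positive eigenvalues, and their sum is at least $N/4$. H\"older's inequality gives $(N/4)^3\le 9NR^2$, as required.
\end{proof}

\begin{lem}\label{lem:windows}
Let $\xi\in\overline{\Q}$ and $n\ge4m$. There is a set $W$ of $\gg n^2/m$ pairwise non-conjugate numbers of the form
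\[
x=\frac{\xi+j}{s},\qquad j,s\in\Z,\quad j\ge0,\quad s\ge1,\quad j+sm<n,
\]
each satisfying $h(x)\ge\frac12\log(n/4m)$. The implied constant is absolute.
\end{lem}

\begin{proof}
We take $n/4m\le s\le n/2m$ and $0\le j<n/2$.

Suppose first that $\xi\notin\Q$. If the numbers attached to $(j,s)$ and $(j',s')$ are conjugate, then the map $T\mapsto(s'/s)(T+j)-j'$ permutes the conjugates of $\xi$. It thus has finite order. As its slope is positive it is the identity, and so $(j,s)=(j',s')$. The numbers $x,x'$ attached to $(j,s)$ and $(j+1,s)$ differ by $1/s$, so the finite places give $h(x)+h(x')\ge\log s$. From each such pair with $j$ even we keep a member of larger height.

Suppose now that $\xi=a/b$ in lowest terms, with $b>0$. We keep the pairs with $\gcd(a+jb,s)=1$. Their number is at least $\sum_s\varphi(s)\lfloor n/2s\rfloor\gg n^2/m$. The fractions $x=(a+jb)/(bs)$ are then in lowest terms, so they are distinct and have $h(x)\ge\log s$.
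\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\kappa=\kappa_p$. We choose a large constant $c\ge1$ and then a large integer $m_0$, both depending only on $p$. Let $m$ be the least integer such that
\[
m\ge m_0,\qquad q=p^m\ge d^{100}.
\]
Then $m\ll\log d$. It suffices to show that the progression has fewer than
\[
n=\left\lceil c\,(\kappa m^3/\log m)^{1/2}\right\rceil
\]
terms. Suppose otherwise, and let $W$ be given by Lemma~\ref{lem:windows}. Lemma~\ref{lem:kappa} gives $\kappa\ll d$, so $\log n\ll m$. For $x,x'\in W$ we therefore have
\begin{equation}\label{eqn:heights}
h(x)\ge\tfrac15\log m\ge1,\qquad h(x)-h(x')=O(m).
\end{equation}

Let $x=(\xi+j)/s\in W$. Then $(x+i)/x=a_{j+si}/a_j$ for $1\le i\le m$. Each of these ratios belongs to $\Gamma$ and is a $p$-th power in $K$. So every point $P$ of $C$ above $x$ is admissible and satisfies
\[
F(P)\subseteq KF,\qquad[F(P):F(x)]\le\kappa.
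\]
Let $\mathcal{D}$ be the set of $\Gal(\overline{\Q}/F)$-orbits of the points lying above $W$. Each orbit has at most $d$ elements, and
\begin{equation}\label{eqn:many}
\#\mathcal{D}\ge\#W\cdot\frac q\kappa\gg c^2\,\frac{qm^2}{\log m},
\end{equation}
with an absolute implied constant. For $D\in\mathcal{D}$, write $h(D)$ for the common height of its points, and let
\[
\mathbf{v}_D=\sum_{P\in D}P^\circ\in J(F)\otimes\R.
\]

We first bound $\mathbf{v}_D$ from below. Let $\delta=\#D$. The stabilizer of $D$ in $G$ acts freely on $D$, so has order at most $d\le p^{m/100}$. It thus contains at most $m/100$ of the $\sigma_i$. By Theorem~\ref{thm:inertia} there is an $i$ such that $\sigma_iD$ is disjoint from $D$ and $\langle(\sigma_iP)^\circ,P^\circ\rangle\le-h(D)/(3p)$ for some $P\in D$. By Galois invariance the same holds for all $P\in D$. Applying Theorem~\ref{thm:obtuse} to the remaining pairs gives
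\[
\langle\sigma_i\mathbf{v}_D,\mathbf{v}_D\rangle\le-\frac{\delta\,h(D)}{3p}+\delta^2\cdot\frac{2h(D)+O(m^5)}{q}\le-\frac{\delta\,h(D)}{4p},
\]
since $\delta\le q^{1/100}$ and $m$ is large. By Cauchy--Schwarz, $\|\mathbf{v}_D\|^2\ge\delta\,h(D)/(4p)$.

Now let $D\ne D'$. Theorem~\ref{thm:obtuse} and \eqref{eqn:heights} give
\[
\frac{\langle\mathbf{v}_D,\mathbf{v}_{D'}\rangle}{\|\mathbf{v}_D\|\,\|\mathbf{v}_{D'}\|}\le\frac{4pd}{q}\cdot\frac{h(D)+h(D')+O(m^5)}{\sqrt{h(D)h(D')}}\le\alpha,
\]
where $0<\alpha\ll dm^5/q$. By Lemma~\ref{lem:rank}, the space $J(F)\otimes\R$ has dimension $R\ll qm^2/\log m$. By \eqref{eqn:many}, if $c$ is large enough we can select $N=24R+1$ elements of $\mathcal{D}$. As
\[
\alpha^3N^2\ll d^3m^{19}/q\le m^{19}q^{-97/100},
\]
we have $\alpha^3N^2\le1$ if $m_0$ is large enough. This contradicts Lemma~\ref{lem:code}.
\end{proof}

It remains to prove Theorems~\ref{thm:obtuse} and~\ref{thm:inertia}.

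\section{Green functions on $C$}\label{sec:green}

\subsection{Potential theory}
Let $X_v$ be the Riemann surface $C(\C)$ if $v=\infty$, and the Berkovich analytification of $C$ over $\C_v$ otherwise. For potential theory in the latter case see \cite{BR} and \cite{Thuillier}.

If $v=\infty$, a \textbf{test function} is a Lipschitz function $f$ on $X_v$, and its energy is $\cE(f)=\frac1{2\pi}\int|\nabla f|^2$. If $v$ is finite, a test function is a Lipschitz function on a finite metrized subgraph of $X_v$ containing a skeleton, extended to $X_v$ by retraction. Its energy is $\cE(f)=\int|f'|^2$. We write $\cE(f,g)$ for the associated bilinear form, and use the same notation on $\PP^1$.

The Laplacian $\Delta$ is normalized so that $-\log|w|_v$ has mass $+1$ at the zero of a local parameter $w$. Let $\mu$ be the point mass at the Gauss point of $\PP^1$ if $v$ is finite. If $v=\infty$, let $\mu=\pi^{-1}(1+|x|^2)^{-2}dA$, where $dA$ is area in the $x$-plane. Let $\nu=x^*\mu$, which is $G$-invariant and has mass $q$. For finite $v$ it is a sum of point masses with positive integer weights. We use the following standard facts.
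\begin{itemize}
\item Let $\theta$ be a measure of mass $0$ that is a real linear combination of $\nu$ and of point masses at points of $C(\C_v)$. Then $\Delta g=\theta$ has a solution, unique up to a constant. If $f$ is a test function that is constant near each pole of $g$, then $\cE(f,g)=\int f\,d\theta$.
\item The Laplacian commutes with pull-back along $x$, and $\cE(\phi\circ x)=q\,\cE(\phi)$ for functions $\phi$ on $\PP^1$.
\item (N\'eron's formula; see \cite{Gross} and \cite{Zhang}.) Let $E,E'$ be divisors of degree $0$ on $C_{\overline{\Q}}$ with disjoint supports, and let $g_{E,v}$ have Laplacian $\delta_E$. Then
\begin{equation}\label{eqn:neron}
\langle E',E\rangle=-\sum_v g_{E,v}(E').
\end{equation}
\end{itemize}

Formula \eqref{eqn:neron} extends to divisors with common support. At each common point $P$ we choose a uniformizer $w\in\overline{\Q}(C)$, and interpret $g_{E,v}(P)$ as the value at $P$ of $g_{E,v}+\ord_P(E)\log|w|_v$. To see this, move $E$ by a principal divisor and apply the product formula.

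\subsection{The functions $u_v$}
Let $\|x\|_v=\max(1,|x|_v)$ for finite $v$, and $\|x\|_\infty=(1+|x|^2)^{1/2}$. Put
\[
\lambda_v(x,x')=-\log\frac{|x-x'|_v}{\|x\|_v\|x'\|_v}\ge0.
\]
Then $\Delta\lambda_v(\cdot,x')=\delta_{x'}-\mu$. For admissible $Q\in C(\C_v)$, let $u_v(\cdot,Q)$ be the function on $X_v$ determined by
\begin{equation}\label{eqn:u}
\Delta u_v(\cdot,Q)=\delta_Q-\frac\nu q,\qquad\sum_{\sigma\in G}u_v(\sigma P,Q)=\lambda_v(x(P),x(Q)).
\end{equation}
The two sides of the second equation have the same Laplacian in $P$, so this equation only fixes the additive constant.

\begin{lem}\label{lem:pairing}
For distinct admissible $P,Q\in C(\overline{\Q})$,
\[
\langle P^\circ,Q^\circ\rangle\le\frac{h(P)+h(Q)+2\log 2m}{q}-\sum_v u_v(P,Q).
\]
\end{lem}

\begin{proof}
The function $g_v=u_v(\cdot,Q)-q^{-1}\lambda_v(x(\cdot),x(Q))$ has Laplacian $\delta_{Q^\circ}$, and its sum over a fibre of $x$ is zero. If $x(P)\ne x(Q)$ it follows that
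\[
g_v(P^\circ)=u_v(P,Q)-q^{-1}\lambda_v(x(P),x(Q)).
\]
If $x(P)=x(Q)$, we use the uniformizer $x-x(Q)$ at every point of the fibre. The regularized values of $g_v$ again sum to zero, because $Q^\circ$ has degree $0$. Hence
\[
g_v(P^\circ)=u_v(P,Q)-2q^{-1}\log\|x(Q)\|_v.
\]
In both cases \eqref{eqn:neron} and the product formula give
\[
\langle P^\circ,Q^\circ\rangle=\frac1q\sum_v\bigl(\log\|x(P)\|_v+\log\|x(Q)\|_v\bigr)-\sum_v u_v(P,Q).
\]
Finally, $\sum_v\log\|x\|_v\le h(x)+\log2m$.
\end{proof}

\subsection{Discs around the branch points}
Let $\rho_\infty=1$, and let $\rho_v=|p^2\lcm(1,\dots,m)|_v$ for finite $v$. By Chebyshev's bound,
\begin{equation}\label{eqn:rho}
\sum_v\log(1/\rho_v)\ll m.
\end{equation}

\begin{lem}\label{lem:disc}
Let $0\le i\le m$. The preimage in $X_v$ of the open disc $|x+i|_v<\rho_v$ is a disjoint union of open discs. Each has a coordinate $w$ with $w^p=x+i$, and any generator of the inertia group above $-i$ multiplies $w$ by a primitive $p$-th root of unity.
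\end{lem}

\begin{proof}
It is enough to check that each $x+j$ with $j\ne i$ has a nowhere vanishing analytic $p$-th root on the disc. This is clear for $v=\infty$. For finite $v$ we have $x+j=(j-i)(1+T)$ with $T=(x+i)/(j-i)$ and $|T|_v<|p|_v^2$. The binomial series for $(1+T)^{1/p}$ converges there.
\end{proof}

\subsection{A Sobolev inequality}
Write $\|\cdot\|_2$ and $\|\cdot\|_4$ for the norms of $L^2(\nu)$ and $L^4(\nu)$. The point of the next lemma is that its constants are polynomial in $m$, although the degree of the cover is exponential.

\begin{lem}\label{lem:sobolev}
Let $\Lambda_v=2\log(1/\rho_v)$ for finite $v$, and let $\Lambda_\infty$ be a suitable constant multiple of $m^4$. If $f$ is a real test function on $X_v$ vanishing on a set of $\nu$-measure at least $q/2$, then
\[
\|f\|_2^2\le\Lambda_v\,\cE(f),\qquad\|f\|_4^2\le\Lambda_v\,\cE(f).
\]
\end{lem}

\begin{proof}
We first show that complex test functions with $\int f\,d\nu=0$ satisfy
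\begin{equation}\label{eqn:poincare}
\|f\|_2^2\le\tfrac12\Lambda_v\,\cE(f).
\end{equation}
The eigenspaces of $G$ are orthogonal for both forms, so we may suppose that $f\circ\sigma=\chi(\sigma)f$ for a character $\chi$. If $\chi$ is trivial then $f$ comes from $\PP^1$. In this case \eqref{eqn:poincare} is the Poincar\'e inequality on the sphere for $v=\infty$, and its left side is zero for finite $v$.

Suppose then that $\chi(\sigma_i)\ne1$ for some $i$. Write $|f|=\phi\circ x$, so that
\[
\|f\|_2^2=q\int\phi^2\,d\mu,\qquad q\,\cE(\phi)\le\cE(f).
\]
Let $v$ be finite and $0<\rho<\rho_v$. Let $\eta$ be the Berkovich point attached to the disc $|x+i|_v\le\rho$. By Lemma~\ref{lem:disc}, $\sigma_i$ fixes the points above $\eta$, so $\phi(\eta)=0$. The path from $\eta$ to the Gauss point has length $\log(1/\rho)$. Cauchy--Schwarz gives $\int\phi^2d\mu\le\log(1/\rho)\,\cE(\phi)$, and we let $\rho\to\rho_v$.

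Let $v=\infty$, and let $S$ be the disc $|x+i|<1$. On each disc above $S$, the function $f$ has mean zero on the circles $|w|=\text{constant}$. By Wirtinger's inequality, $\int|f|^2\le\int|\nabla f|^2$ on such a disc, with respect to area in the $w$-plane. As $\nu$ is at most $p^2$ times this area, we obtain $q\int_S\phi^2d\mu\ll\cE(f)$. The Poincar\'e inequality on the sphere gives
\[
\int\phi^2\,d\mu\ll\frac{1}{\mu(S)}\left(\cE(\phi)+\int_S\phi^2\,d\mu\right),
\]
and $\mu(S)\gg m^{-4}$. This proves \eqref{eqn:poincare}.

Now let $f$ be as in the lemma. By Cauchy--Schwarz, subtracting the mean from $f$ reduces $\|f\|_2^2$ by at most a half. So the first inequality follows from \eqref{eqn:poincare}. For finite $v$ the atoms of $\nu$ have mass at least $1$, so $\|f\|_4\le\|f\|_2$. For $v=\infty$, define $\psi\ge0$ on the sphere by $(\psi\circ x)^2=\sum_\sigma(f\circ\sigma)^2$. Then $\cE(\psi)\le\cE(f)$, and the Sobolev inequality on the sphere gives
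\[
\|f\|_4^2\le\left(\int\psi^4\,d\mu\right)^{1/2}\ll\cE(\psi)+\int\psi^2\,d\mu\le\cE(f)+\|f\|_2^2\ll m^4\cE(f). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:obtuse}}

Put $\varepsilon_v=\Lambda_v(5+2\log q)/q$. By \eqref{eqn:rho},
\begin{equation}\label{eqn:eps}
\sum_v\varepsilon_v\ll m^5/q.
\end{equation}
In view of Lemma~\ref{lem:pairing}, Theorem~\ref{thm:obtuse} is a consequence of the following proposition. We prove it by the truncation method of De Giorgi and Stampacchia (compare \cite{LSW}).

\begin{prop}\label{prop:green}
For every $v$ and every admissible $Q\in C(\C_v)$, we have $u_v(\cdot,Q)\ge-\varepsilon_v$ on $X_v$.
\end{prop}

\begin{proof}
Write $u=u_v(\cdot,Q)$ and fix any $\Lambda>\Lambda_v$. Let $M$ be a median of $u$, so that the sets $\{u>M\}$ and $\{u<M\}$ have $\nu$-measure at most $q/2$.

We first bound $M$ from below. For $T>0$ let $f=\min((u-M)^+,T)$. This is a test function equal to $T$ near $Q$, and by \eqref{eqn:u},
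\[
\cE(f)=\cE(f,u)=T-\frac1q\int f\,d\nu\le T.
\]
Lemma~\ref{lem:sobolev} now gives
\[
\nu\{u\ge M+T\}\le\min\bigl(q,\ \Lambda/T,\ \Lambda^2/T^2\bigr).
\]
Integrating over $T$, we find $\int(u-M)^+d\nu\le\Lambda(2+\log q)$. On the other hand, $\int u\,d\nu=\int\lambda_v(\cdot,x(Q))\,d\mu\ge0$. Hence
\begin{equation}\label{eqn:median}
M\ge-\Lambda(2+\log q)/q.
\end{equation}

Next we show that $u$ cannot fall far below $M$. For $t\le M$ let
\[
f_t=(t-u)^+,\qquad V(t)=\nu\{u<t\},\qquad Y(t)=\frac q\Lambda\int f_t\,d\nu.
\]
The test function $f_t$ vanishes near $Q$, so
\[
\cE(f_t)=-\cE(f_t,u)=\frac1q\int f_t\,d\nu.
\]
By H\"older's inequality, $\int f_t\,d\nu$ is at most $V(t)^{1/2}\|f_t\|_2$ and at most $V(t)^{3/4}\|f_t\|_4$. Squaring and applying Lemma~\ref{lem:sobolev}, we obtain $Y\le V$ and $Y\le V^{3/2}$. In particular $Y(M)\le q$. The function $Y$ is Lipschitz and non-decreasing, and almost everywhere
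\[
Y'=\frac q\Lambda\,V\ge\frac q\Lambda\max(Y,Y^{2/3}).
\]
As $u$ is bounded below, there is a largest $t_0\le M$ with $Y(t_0)=0$. Then
\[
\frac q\Lambda\,(M-t_0)\le\int_0^q\frac{dy}{\max(y,y^{2/3})}=3+\log q.
\]
Finally, $\cE(f_{t_0})=0$. So $f_{t_0}$ is constant, and hence zero. Thus $u\ge t_0$ everywhere, and \eqref{eqn:median} gives $u\ge-\Lambda(5+2\log q)/q$. Now let $\Lambda\to\Lambda_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inertia}}\label{sec:inertia}

Let $P\in C(\overline{\Q})$ be admissible, and write $x=x(P)$ and $h=h(P)$. The points $P$ and $\sigma_iP$ are close at those places where $x$ is close to $-i$. We measure this by
\[
b_i=\sum_v\log^+\frac{\rho_v}{|x+i|_v}\qquad(0\le i\le m).
\]

\begin{lem}\label{lem:close}
We have $\sum_v u_v(\sigma_iP,P)\ge b_i/p-O(1)$.
\end{lem}

\begin{proof}
Let $Q\in C(\C_v)$ be admissible, and let $\sigma$ generate the inertia group above $-i$. Put $\beta_\infty=1$, and $\beta_v=0$ for finite $v$. By \eqref{eqn:eps} it suffices to show that
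\begin{equation}\label{eqn:local}
u_v(\sigma Q,Q)\ge\frac1p\log^+\frac{\rho_v}{|x(Q)+i|_v}-\varepsilon_v-\beta_v.
\end{equation}
If $|x(Q)+i|_v\ge\rho_v$, this follows from Proposition~\ref{prop:green}. Otherwise $Q$ lies in one of the discs $|w|_v<\rho_v^{1/p}$ of Lemma~\ref{lem:disc}. Let $w_0=w(Q)$. Then $w(\sigma Q)=\zeta w_0$ for a root of unity $\zeta\ne1$.

Let $v$ be finite. The measure $\nu$ has no mass in the disc, so $u_v(\cdot,Q)+\log|w-w_0|_v$ is harmonic there. A harmonic function on a Berkovich open disc is constant. Letting $|w|_v\to\rho_v^{1/p}$ and using Proposition~\ref{prop:green}, we see that the constant is at least $\frac1p\log\rho_v-\varepsilon_v$. As $|\zeta w_0-w_0|_v\le|w_0|_v$, we obtain \eqref{eqn:local}.

Let $v=\infty$. The Laplacian of $(1-|w|^{2p})/2$ is the pull-back of $dA/\pi$, which is at least $\nu$. Therefore
\[
u_\infty(\cdot,Q)+\varepsilon_\infty+\frac{1-|w|^{2p}}{2q}
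\]
is non-negative and superharmonic on $|w|<1$, with a logarithmic pole at $w_0$. It thus dominates the Green function of the disc with pole $w_0$. The value of that function at $\zeta w_0$ is
\[
\frac12\log\left(1+\frac{(1-|w_0|^2)^2}{|\zeta w_0-w_0|^2}\right)\ge\log\frac{1+|w_0|^2}{2|w_0|}\ge\log\frac1{|w_0|}-\log2.
\]
Since $\log2+1/(2q)<1$, we again obtain \eqref{eqn:local}.
\end{proof}

\begin{lem}\label{lem:sum}
We have $b_i\le h+\log2m$ for each $i$, and $\sum_{i=0}^m b_i\ge(m+1)h-O(m)$.
\end{lem}

\begin{proof}
As $\rho_v\le1$, the number $b_i$ is at most the Weil height of $x+i$, which is at most $h+\log2m$. For the second assertion we claim that, for $y\in\C_v\setminus\{0,\dots,-m\}$,
\[
\sum_{i=0}^m\log^+\frac{\rho_v}{|y+i|_v}\ge(m+1)h_v(y)+\log\left|\frac{m!}{y(y+1)\cdots(y+m)}\right|_v+\log\rho_v-\gamma_v,
\]
where $\gamma_v=0$ for finite $v$ and $\gamma_\infty=(3m+1)\log2$. Summing over $v$, and using the product formula and \eqref{eqn:rho}, then gives the lemma. To prove the claim, choose $j$ with $|y+j|_v$ minimal.

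Let $v$ be finite. If $|y|_v>1$, the right side equals $\log|m!|_v+\log\rho_v\le0$. If $|y|_v\le1$, then $h_v(y)=0$ and
\[
\prod_{i\ne j}|y+i|_v\ge\prod_{i\ne j}|i-j|_v=|j!\,(m-j)!|_v\ge|m!|_v.
\]
So the right side is at most $\log(\rho_v/|y+j|_v)$.

Let $v=\infty$. If $|y|\ge2m$, then $|y+i|\ge|y|/2$ for all $i$. As $m!\le m^{m+1}$, the right side is at most $0$. If $|y|<2m$, then $h_\infty(y)\le\log2$ and
\[
\prod_{i\ne j}|y+i|\ge2^{-m}j!\,(m-j)!\ge4^{-m}m!.
\]
So the right side is at most $\log(1/|y+j|)$. This proves the claim.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:inertia}. Since $h\ge\frac15\log m$ and $m$ is large, we have $h+\log2m\le7h$. By Lemma~\ref{lem:sum},
\[
\sum_{i\notin I}b_i\ge(m+1)h-\frac{7mh}{100}-O(m)\ge\frac{(m+1)h}{2}.
\]
Hence $b_i\ge h/2$ for some $i\notin I$. For this $i$, Lemmas~\ref{lem:pairing} and~\ref{lem:close} give
\[
\langle(\sigma_iP)^\circ,P^\circ\rangle\le\frac{14h}{q}-\frac{h}{2p}+O(1)\le-\frac{h}{3p},
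\]
again because $m$, and with it $h$, is large. This proves Theorem~\ref{thm:inertia}, and with it Theorems~\ref{thm:main}, \ref{thm:all} and~\ref{thm:real}. \qed

\begin{thebibliography}{99}

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. 66 (1992).

\bibitem{BS} A. Bremner and S. Siksek, \emph{Squares in arithmetic progression over cubic fields}, Int. J. Number Theory 12 (2016).

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. reine angew. Math. 490 (1997).

\bibitem{Dem} V. A. Dem'janenko, \emph{Rational points of a class of algebraic curves}, Izv. Akad. Nauk SSSR Ser. Mat. 30 (1966).

\bibitem{Faltings} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991).

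\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994).

\bibitem{GJ} E. Gonz\'alez-Jim\'enez, \emph{Squares in arithmetic progression over quadratic extensions of number fields}, arXiv:2602.03251.

\bibitem{Gross} B. H. Gross, \emph{Local heights on curves}, in: Arithmetic Geometry (G. Cornell and J. H. Silverman, eds.), Springer, 1986.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963).

\bibitem{Manin} Yu. I. Manin, \emph{The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969).

\bibitem{Mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).

\bibitem{PS} B. Poonen and E. F. Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. reine angew. Math. 488 (1997).

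\bibitem{Thuillier} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Xarles} X. Xarles, \emph{Squares in arithmetic progression over number fields}, J. Number Theory 132 (2012).

\bibitem{Zhang} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993).

\end{thebibliography}

\end{document}
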